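# Approximate Nash equilibria in two-player concurrent games: non-existence and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomised equilibria in finite concurrent stochastic games, in the usual model of games on graphs, where strategies read the sequence of visited states but not the actions. We construct a two-player game with six states, one reachability objective and one safety objective, which has no ε-Nash equilibrium for a fixed ε > 0, whatever memory of the visited states the strategies use. The existence theorem stated for two-player concurrent games with Büchi and parity objectives is therefore false in this model. The example is minimal both in the number of players and in the number of non-absorbing states. We then use it to prove that one cannot decide whether a two-player game has an ε-Nash equilibrium for every ε > 0.

## 1. Introduction

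Concurrent games on graphs model systems whose components make their choices simultaneously. A component usually sees the effect of these choices, and not the choices themselves. A strategy is accordingly a function of the sequence of visited states. We call such strategies *state-based*.

Bouyer, Brenguier, Markey and Ummels [BBMU15] developed the algorithmic theory of *pure* Nash equilibria in this model. They named randomised strategies and stochastic arenas as the next step, and pointed out that deviations then become hard to detect. The first question about that setting is whether equilibria exist. Exact equilibria may fail to exist even in zero-sum games [Eve57], so one asks for ε-Nash equilibria, in which no player can gain more than ε by deviating.

For two players, this question has been regarded as settled. Chatterjee [Cha05] states that every two-player concurrent game with parity objectives has an ε-Nash equilibrium for every ε > 0, and [BBMU15] records this result for Büchi objectives. We show that the statement does not hold for state-based strategies.

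### Our contributions

In Section 4 we construct a two-player game that has no $10^{-19}$-Nash equilibrium (Theorem 4.1). Player 1 has a reachability objective, player 2 has a safety objective, and only two states are non-absorbing. The same game is a counterexample for Büchi, co-Büchi, parity and mean-payoff objectives. Table 1 places it among the known existence results.

| Two-player games with terminal rewards | ε-Nash equilibria for all ε > 0 |
|---|---|
| Zero-sum | always [Eve57] |
| Two safety objectives | always [SS02] |
| One non-absorbing state | always [FTV96] |
| Observed actions | always [Vie00] |
| Reachability and safety, two non-absorbing states | **not always** (Sect. 4) |
| Reachability and safety, arbitrary finite arena | **undecidable** (Sect. 5) |

*Table 1. Existence of approximate equilibria.*

Since approximate equilibria need not exist, one would like to recognise the games that have them. In Section 5 we prove that this is impossible. No algorithm separates the two-player games that have an exact equilibrium from those that have no ε-Nash equilibrium for some ε > 0 (Theorem 5.1).

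In Section 6 we examine the role of the model. The game of Section 4 regains approximate equilibria as soon as player 2 may remember her own last action. The restriction to state-based strategies is thus a real loss of generality, even for two players and up to ε.

### Related work

When actions are observed, Vieille [Vie00] proved that two-player stochastic games have approximate equilibria for the average reward. Flesch and Solan [FS22] extended this to shift-invariant Borel payoffs. A recent preprint of Yin [Yin26] treats all bounded Borel payoffs and any finite number of players. These results rely on monitoring the actions.

For unobserved actions, Flesch, Thuijsman and Vrieze [FTV03] gave a three-player average-reward game with no approximate equilibrium. The two-player counterexamples known to us use payoffs that depend on the unobserved actions, which can destroy even the value of a zero-sum game (see [Cou92]). Our payoffs are functions of the observed states, so zero-sum games do have a value.

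In the state-based model, Bouyer, Markey and Stan [BMS14] proved that the existence of an *exact* randomised equilibrium is undecidable for three players. They later recovered existence by making deviations imprecise [BMS16]. Brice, Henzinger and Thejaswini [BHT26] approximate constrained equilibria in stopping games, where equilibria always exist.

We use two ideas from earlier work. Tracking best-response values together with actual payoffs appears in recent existence proofs [Car26, Yin26]. Encoding counters by payoffs that are powers of 1/2 is due to Ummels and Wojtczak [UW11].

## 2. Definitions

### 2.1. Concurrent games

**Definition 2.1.** A *game* has a finite set of states, some of which are *terminal* and carry a rational *reward* in $[0,1]^2$. In each non-terminal state, players 1 and 2 have finite non-empty sets of actions, and each pair of actions determines a rational probability distribution over the next state. A play that reaches a terminal state is *absorbed*, and pays the reward of that state. A play that is never absorbed pays $(0,1)$.

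We refer to player 1 as "he" and to player 2 as "she".

**Remark 2.2.** These are games with qualitative objectives. Create four absorbing states labelled by $\{0,1\}^2$. Replace each transition to a terminal state of reward $(a_1,a_2)$ by a lottery over these four states, in which the $i$-th bit is 1 with probability $a_i$. The expected payoff of player 1 is then the probability of *reaching* a state whose first bit is 1. That of player 2 is the probability of *avoiding* the states whose second bit is 0.

### 2.2. Strategies and equilibria

A *history* is a finite non-empty sequence of states in which only the last one may be terminal. We do not require it to have positive probability. A *strategy* maps each non-terminal history to a probability distribution over the available actions. A *profile* is a pair $\sigma=(\sigma_1,\sigma_2)$ of strategies, and the players randomise independently.

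Fix a profile $\sigma$. For a history $h$, let $u_i(h)$ be the expected payoff of player $i$ when $\sigma$ is played after $h$. Let $b_i(h)$ be the supremum of that payoff when player $i$ changes strategy. Both equal the reward if $h$ is terminal.

**Definition 2.3.** The profile $\sigma$ is an *ε-Nash equilibrium* from state $q$ if $b_i(q)\le u_i(q)+\varepsilon$ for $i=1,2$. It is a *Nash equilibrium* if this holds with $\varepsilon=0$.

### 2.3. The decision problem

The *approximate existence problem* asks, given a game and a state $q$, whether for every ε > 0 there is an ε-Nash equilibrium from $q$.

## 3. Preliminary results

The results of this section remain valid if the rewards of player 1 are multiplied by a positive constant.

### 3.1. Local and global regret

Fix a profile $\sigma$. The *regret* at a history $h$ is
$$d(h)=\bigl(b_1(h)-u_1(h)\bigr)+\bigl(b_2(h)-u_2(h)\bigr)\ge 0 .$$

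Let $h$ be non-terminal, and let $p_h(q)$ be the probability under $\sigma$ that the next state is $q$. The *local game* at $h$ is the one-shot game in which moving to $q$ pays $b(hq)=(b_1(hq),b_2(hq))$. Write $V_i(\alpha)$ for the payoff in this game of action $\alpha$ of player $i$ against $\sigma_{3-i}(h)$.

A deviating player may choose a continuation separately after each successor, so
$$b_i(h)=\max_\alpha V_i(\alpha).$$
The *local regret* of player $i$ is
$$\rho_i(h)=b_i(h)-\sum_q p_h(q)\,b_i(hq)=\sum_\alpha \sigma_i(h)(\alpha)\,\bigl(b_i(h)-V_i(\alpha)\bigr),\tag{1}$$
and we set $\rho(h)=\rho_1(h)+\rho_2(h)$. In particular, if an action has probability $\theta$ and is worse than another one by at least $\gamma$, then $\rho(h)\ge\theta\gamma$.

Since $u(h)=\sum_q p_h(q)u(hq)$, we have
$$d(h)=\rho(h)+\sum_q p_h(q)\,d(hq).\tag{2}$$

### 3.2. From local inequalities to lower bounds on the regret

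Let $\nu(h)$ be the probability that the play is never absorbed after $h$.

**Lemma 3.1.** *Assume that $b_1(h)\ge1$ for all non-terminal histories $h$.*

1. *For every $h$, we have $\nu(h)\le d(h)$.*
2. *Let $\psi$ map histories to $[0,M]$ and vanish on terminal ones. Let $0<\delta\le1$ and $K\ge0$. Suppose that*
$$\psi(h)\le K\rho(h)+\sum_q p_h(q)\,\psi(hq)\tag{3}$$
*whenever $d(h)\le\delta$ and $\psi(h)>0$. Then $\psi(h)\le (K+2M/\delta)\,d(h)$ for every $h$.*

*Proof.* For the first item, let $h_T$ be the random history obtained $T$ steps after $h$, stopped at absorption. By (1), $b_1(h)\ge \mathbb E\, b_1(h_T)$, while $u_1(h)=\mathbb E\, u_1(h_T)$. Hence
$$d(h)\ge \mathbb P(h_T\text{ non-terminal})-\mathbb E\bigl[u_1(h_T);\,h_T\text{ non-terminal}\bigr].$$
The first term tends to $\nu(h)$. The second is at most a constant times the probability of being absorbed after step $T$, so it tends to 0.

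For the second item, put $L=K+M/\delta$ and $\varphi=(\psi-Ld)^+$. If $\varphi(h)>0$, then $\psi(h)>0$ and $d(h)\le\delta$. Subtracting $L$ times (2) from (3) then gives
$$\varphi(h)\le\sum_q p_h(q)\,\varphi(hq).$$
This inequality also holds when $\varphi(h)=0$. Since $\varphi\le M$ and $\varphi$ vanishes on terminal histories, iterating it gives $\varphi(h)\le M\nu(h)\le Md(h)$. Thus $\psi\le(L+M)d$. ∎

### 3.3. Limit equilibrium payoffs

Let $E(q)$ be the set of limits of $u(q)$ along sequences of profiles for which $d(q)\to0$. Payoffs are bounded, so $E(q)$ is non-empty if and only if there is an ε-Nash equilibrium from $q$ for every ε > 0.

**Lemma 3.2.** *Let $q$ be non-terminal and $a\in E(q)$. There are vectors $c(q')$, one for each state $q'$, and a Nash equilibrium with payoff $a$ of the one-shot game at $q$ in which moving to $q'$ pays $c(q')$, such that:*

1. *$c(q')\in E(q')$ whenever $q'$ has positive probability in this equilibrium;*
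2. *$c_i(q')\ge\gamma$ whenever $b_i(q')\ge\gamma$ holds for all profiles.*

*Moreover, $c(q')$ is the reward of $q'$ when $q'$ is terminal.*

*Proof.* Take profiles witnessing $a\in E(q)$. Along a subsequence, the mixed actions at $q$ converge and each $b(qq')$ converges to some $c(q')$. By (2), the local regret at $q$ tends to 0, so the limit actions form a Nash equilibrium, with payoff $\lim b(q)=a$. If $q'$ has positive probability in the limit, then (2) gives $d(qq')\to0$, so the continuations after $qq'$ witness $c(q')\in E(q')$. The other assertions pass to the limit. ∎

## 4. A two-player game with no approximate equilibrium

In this section we prove the following result.

**Theorem 4.1.** *There is a two-player game $\mathcal G$ with two non-terminal states that has no $10^{-19}$-Nash equilibrium from either of them.*

### 4.1. Construction of the game

Throughout this section, we multiply the payoffs of player 1 by 1000. The game has non-terminal states $s$ and $t$, and four terminal states with rewards
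$$\mathsf e=(16,0),\qquad \mathsf k=(1000,0),\qquad \mathsf g=(672,1),\qquad \mathsf o=(1,\tfrac18).$$
Let $\eta=1/4000$. In the tables below, player 1 chooses the row, player 2 chooses the column, and the entry is the distribution of the next state.

| State $s$ | $R$ | $C$ |
|---|---|---|
| $N$ | $t$ | $\frac12t+\frac12\mathsf k$ |
| $F$ | $\frac34t+\frac14\mathsf e$ | $\frac14t+\frac34\mathsf g$ |

| State $t$ | $R$ | $C$ | $Y$ |
|---|---|---|---|
| $N$ | $t$ | $\frac12t+\frac12\mathsf k$ | $\frac12t+\frac12s$ |
| $F$ | $t$ | $\frac14t+\frac34\mathsf g$ | $\frac14t+\frac12s+\frac14\mathsf e$ |
| $X$ | $\eta s+(1-\eta)\mathsf o$ | $\eta s+(1-\eta)\mathsf o$ | $2\eta s+(1-2\eta)\mathsf o$ |

We first explain the idea. There are two natural ways to behave at $t$. Either player 2 leads the play back to $s$ with $Y$, or she waits and player 1 ends the stay with $X$. Both can lead to $s$, and the history does not say which was used. She accepts to wait only if the continuation at $s$ is worth at most $1/8$ to her.

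If player 1 expects little at $t$, then $(F,C)$ is played at $s$, which makes $s$ too attractive for her to wait. If he expects more than 16 at $t$, then nobody wants to trigger absorption, and he cannot obtain what he expects. An equilibrium would thus need a lottery between the two behaviours at $t$. The actions $F$ and $C$ at $t$ destroy such lotteries. As soon as $Y$ is tried while he expects little from staying, he strictly prefers $F$ to $N$, and she then prefers $C$.

### 4.2. The local games

Fix an arbitrary profile. Given a non-terminal history $h$, we use the following notation:

- $v=b(ht)$ and $w=b(hs)$;
- $n,f,x$ are the probabilities of $N,F,X$, and $y,z$ are those of $Y,C$ (with $x=y=0$ at $s$);
- $\pi=y+z$ if $h$ ends in $t$, and $\pi=1$ if $h$ ends in $s$;
- $\rho=\rho(h)$ and $p=p_h$.

The name of an action also denotes its payoff in the local game at $h$. For player 1, the tables give
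$$N=\Bigl(1-\frac{y+z}2\Bigr)v_1+\frac y2\,w_1+500z,\qquad F=N+\frac\pi4(16-v_1),\tag{4}$$
and, at $t$,
$$X=1+\eta(1+y)(w_1-1).$$

At $s$, row $F$ pays him at least 4. At $t$, it follows that $1\le X\le 3/2$. If player 2 plays $R$ as long as the play stays in $t$, then either it stays there forever, or it ends in $\mathsf o$ with probability at least $1-\eta$ when it leaves. Hence
$$b_1(h)\ge4\ \text{ if $h$ ends in $s$};\qquad b_1(h)\ge1,\quad b_2(h)\ge\tfrac1{10}\ \text{ if $h$ ends in $t$}.\tag{5}$$
In particular, Lemma 3.1 applies.

**Lemma 4.2.** *Let $h$ be a non-terminal history.*

1. *If $b_1(h)\le4$, then $b_2(h)\le\frac17+d(h)$.*
2. *We have $p(t)\ge(1-x)/4$.*
3. *If $b_1(h)>2$, then $x\le2\rho$. If moreover $d(h)\le\frac14$, then $d(ht)\le8d(h)$.*

*Proof.* Player 2 gets more than $1/8$ only in $\mathsf g$ and on plays that are never absorbed. The probability of $\mathsf g$ is at most $u_1(h)/672$, so
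$$u_2(h)\le\tfrac18+\tfrac4{672}+\nu(h).$$
The proof of Lemma 3.1(1) shows that $\nu(h)\le b_1(h)-u_1(h)$. Adding $b_2(h)-u_2(h)$ to both sides gives the first item.

The second item is read off the tables. For the third, $X$ is worse than a best action by at least $1/2$, so $x\le2\rho$. If $d(h)\le1/4$, then $x\le1/2$ and $p(t)\ge1/8$, and we apply (2). ∎

The next lemma describes the trap set by $F$ and $C$. When the continuation at $t$ is poor for player 1, his payoff either stays almost unchanged or jumps.

**Lemma 4.3.** *Assume that $d(h)\le\frac1{400}$, $b_1(h)>2$ and $v_1\le4$. Then one of the following holds:*

- (a) *$h$ ends in $t$, $p(t)\ge1-5\rho$, and $\|b(h)-v\|_\infty\le5001\rho$;*
- (b) *$b_1(h)\ge250$ and $b_2(h)\ge\frac35$.*

*Proof.* By Lemma 4.2, $x\le\frac1{200}$ and $v_2\le\frac17+\frac8{400}\le\frac16$. By (4), $F-N\ge3\pi$, so $\rho\ge3n\pi$.

Suppose that $n\ge1/8$. Then $\pi\le3\rho<1$, so $h$ ends in $t$, and
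$$p(t)\ge1-x-y-z\ge1-5\rho.$$
All payoffs lie in $[0,1000]$, so (1) gives (a).

Suppose that $n<1/8$, so that $f\ge0.87$. Then
$$C\ge\tfrac34f\ge0.65,\qquad R\le v_2+x\le0.18 .$$
At $t$, the difference $C-Y$ is at least $-\frac12$ against $N$, at least $\frac14$ against $F$, and at least $-1$ against $X$. Hence
$$C-Y\ge\tfrac f4-\tfrac n2-x\ge\tfrac18.$$
So $C$ beats every other column by at least $1/8$. It follows that $(1-z)/8\le\rho$, and thus $z\ge1/2$. Then $b_1(h)\ge N\ge250$ and $b_2(h)\ge C\ge 3/5$. ∎

### 4.3. A gap in the payoffs of player 1

**Lemma 4.4.** *If $h$ ends in $t$ and $d(h)\le10^{-6}$, then $b_1(h)<3$ or $b_1(h)>20$.*

*Proof.* Consider the affine function
$$\ell(a)=16+100a_2-a_1 .$$
It is non-positive on the rewards of $\mathsf e$, $\mathsf k$ and $\mathsf g$, and at most 28 on that of $\mathsf o$. Let $\chi(a_1)$ be $(a_1-2)/2$ truncated to $[0,1]$, and let
$$\Psi(a)=\chi(a_1)\,\ell(a)^+.$$
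On $[0,1000]\times[0,1]$, the function $\Psi$ is bounded by 116 and is 159-Lipschitz for the maximum norm.

Put $\psi(h)=\Psi(b(h))$ on non-terminal histories, and $\psi(h)=0$ on terminal ones. We check (3) with $\delta=1/400$ and $K=8\cdot10^5$. Let $d(h)\le\delta$ and $\psi(h)>0$, so that $2<b_1(h)<116$.

Suppose that $v_1\ge4$. Since $w_1\ge4$ as well, we have $\psi(hq)\ge\ell(b(hq))$ for every successor $q$ other than $\mathsf o$. Moreover $p(\mathsf o)\le x\le2\rho$. By (1),
$$\psi(h)\le\ell(b(h))=\sum_q p(q)\,\ell(b(hq))+100\rho_2(h)-\rho_1(h)\le\sum_q p(q)\,\psi(hq)+156\rho .$$

Suppose that $v_1<4$. Since $b_1(h)<250$, case (a) of Lemma 4.3 holds. Therefore
$$\psi(h)\le\psi(ht)+159\cdot5001\rho\le p(t)\,\psi(ht)+(116\cdot5+159\cdot5001)\rho,$$
and the last constant is less than $K$.

Lemma 3.1 now gives $\psi\le9\cdot10^5\,d$. If $h$ ends in $t$ and $3\le b_1(h)\le20$, then (5) gives
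$$\psi(h)\ge\tfrac12(16+10-20)=3,$$
so $d(h)>10^{-6}$. ∎

### 4.4. Above the gap

**Lemma 4.5.** *Let $h$ be non-terminal, with $d(h)\le10^{-7}$ and $b_1(h)\ge3$. Then one of the following holds:*

- (i) *$v_1>20$, and the next state is terminal with probability at most $53\rho$;*
- (ii) *$v_1<3$ and $b_2(h)\ge\frac35$.*

*Proof.* By Lemma 4.2, $d(ht)\le10^{-6}$. By Lemma 4.4, either $v_1>20$ or $v_1<3$.

Suppose that $v_1<3$. In case (a) of Lemma 4.3, $h$ would end in $t$ and satisfy $3\le b_1(h)\le3+5001\rho\le20$, contradicting Lemma 4.4. So case (b) holds, which gives (ii).

Suppose that $v_1>20$. By (4), $N-F\ge\pi$, so $f\pi\le\rho$. We claim that $z\le50\rho$.

If $f\ge1/50$, then $z\le\pi\le50\rho$. Otherwise $n\ge1-f-x\ge0.975$. The difference $R-C$ equals $v_2/2\ge1/20$ against $N$, is at least $-3/4$ against $F$, and is 0 against $X$. Hence
$$R-C\ge \frac{0.975}{20}-\frac{3}{200}\ge\frac1{50},$$
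and again $z\le50\rho$.

By the tables, the probability of absorption is at most $x+f\pi+z\le53\rho$. ∎

**Lemma 4.6.** *If $h$ ends in $s$ and $d(h)\le10^{-9}$, then $b_2(h)>\frac12$.*

*Proof.* Put $\psi(h)=(\frac35-b_2(h))^+$ if $h$ is non-terminal and $b_1(h)\ge3$, and $\psi(h)=0$ otherwise.

Let $d(h)\le10^{-7}$ and $\psi(h)>0$. Then case (i) of Lemma 4.5 holds, so both $v_1$ and $w_1$ are at least 3. By (1),
$$\psi(h)\le\sum_q p(q)\bigl(\tfrac35-b_2(hq)\bigr)\le\sum_q p(q)\,\psi(hq)+\tfrac35\cdot53\rho .$$
Lemma 3.1 gives $\psi\le2\cdot10^7\,d$. If $h$ ends in $s$ and $b_2(h)\le1/2$, then $\psi(h)\ge1/10$ by (5), so $d(h)>10^{-9}$. ∎

### 4.5. Below the gap

**Lemma 4.7.** *If $h$ is non-terminal and $d(h)\le10^{-14}$, then $b_1(h)\ge3$.*

*Proof.* We first establish the following claim: if $h$ ends in $t$, $b_1(h)<3$ and $d(h)\le10^{-9}$, then $w_2\le1/2$.

By the tables and (5),
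$$3>F\ge y\bigl(\tfrac12w_1+4\bigr)+504z\ge6(y+z),$$
so $y+z<1/2$. This has two consequences. First, $R$ has probability more than $1/2$, so
$$Y-R\le2d(h).$$
Second, $3>N\ge\frac34v_1$, so $v_1<4$. Lemma 4.2 then gives $v_2\le\frac17+d(ht)$. Together with (2), it also gives $(1-x)\,d(ht)\le4d(h)$.

Suppose that $w_2>1/2$. The difference $Y-R$ is at least $\frac12w_2-\frac34v_2$ against both $N$ and $F$, and equals $\eta(w_2-\frac18)$ against $X$. Hence
$$Y-R\ge(1-x)\Bigl(\frac14-\frac34v_2\Bigr)+\frac{3\eta}8x\ge\frac{1-x}7+\frac{3\eta}8x-3d(h)\ge\frac{3\eta}8-3d(h).$$
This forces $d(h)\ge3\eta/40>10^{-9}$, which proves the claim.

Now define
$$\psi(h)=\begin{cases}(4-b_1(h))^+&\text{if $h$ ends in $t$},\\ 3/\eta&\text{if $h$ ends in $s$ and } b_2(h)\le\frac12,\\ 0&\text{otherwise.}\end{cases}$$
Let $d(h)\le10^{-9}$ and $\psi(h)>0$. By Lemma 4.6, $h$ ends in $t$, and by Lemma 4.4, $b_1(h)<3$. The claim gives $\psi(hs)=3/\eta$.

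The successors $s$, $\mathsf e$, $\mathsf k$ and $\mathsf g$ are all worth at least 4 to player 1, and $p(\mathsf o)\le x\le p(s)/\eta$. By (1),
$$\psi(h)\le\sum_q p(q)\bigl(4-b_1(hq)\bigr)\le p(t)\,\psi(ht)+3p(\mathsf o)\le p(t)\,\psi(ht)+p(s)\,\psi(hs).$$
Lemma 3.1, with $K=0$ and $M=12000$, gives $\psi\le2.4\cdot10^{13}\,d$. If $b_1(h)<3$, then $h$ ends in $t$ and $\psi(h)>1$, so $d(h)>10^{-14}$. ∎

### 4.6. Proof of Theorem 4.1

Let $\psi$ be 1 on non-terminal histories and 0 on terminal ones. Let $h$ be non-terminal with $d(h)\le10^{-15}$.

By Lemma 4.7, $b_1(h)\ge3$. By Lemma 4.2, $d(ht)\le10^{-14}$, so Lemma 4.7 also gives $v_1\ge3$. Case (i) of Lemma 4.5 therefore holds, and
$$\psi(h)=1\le53\rho+\sum_q p(q)\,\psi(hq).$$
By Lemma 3.1, $1\le(53+2\cdot10^{15})\,d(h)$ for every non-terminal $h$. Thus every profile has regret more than $4\cdot10^{-16}$ at both $s$ and $t$.

An ε-Nash equilibrium of the unscaled game has regret at most $1001\varepsilon$ in the present units. This is impossible for $\varepsilon=10^{-19}$. ∎

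**Corollary 4.8.** *There is a two-player concurrent stochastic game with six states, one reachability objective and one safety objective, that has no $10^{-19}$-Nash equilibrium. The same holds with two Büchi objectives, two co-Büchi objectives, two parity objectives, or two mean-payoff functions with rewards on states.*

*Proof.* Apply Remark 2.2 to $\mathcal G$. Let $T_1$ be the target of player 1, and let $T_2$ be the set of states that player 2 does not have to avoid. The four new states are absorbing. Hence player $i$ wins if and only if $T_i$ is visited infinitely often, if and only if the play eventually stays in $T_i$. The frequency of visits to $T_i$ is 1 in that case and 0 otherwise. ∎

## 5. Undecidability of the approximate existence problem

We now use $\mathcal G$ as a penalty that no approximate equilibrium can incur with non-negligible probability.

**Theorem 5.1.** *From a deterministic two-counter machine, one can compute a two-player game with a state $q_0$ such that:*

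- *if the machine does not halt, there is a Nash equilibrium from $q_0$;*
- *if the machine halts, there is $\varepsilon>0$ for which there is no ε-Nash equilibrium from $q_0$.*

*In particular, the approximate existence problem is undecidable for two-player games with one reachability objective and one safety objective.*

The game contains a copy of $\mathcal G$, with rewards in $[0,1]^2$. Unless a value is called *original*, we write payoffs in new coordinates, in which $a$ stands for the original value $\frac14+\frac a{32}$. This affine change does not affect equilibria, and it allows rewards in $[-8,24]^2$. Throughout, $\{i,j\}=\{1,2\}$.

### 5.1. Forbidden states

Call a state $q$ *forbidden* if $E(q)=\emptyset$. By Theorem 4.1, the state $t$ of $\mathcal G$ is forbidden. By Lemma 3.2, so is any state in which nobody has a choice and which has a forbidden successor. We add the following states.

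- In $Z_j$, player $j$ chooses between $t$ and a terminal state of original reward $(0,0)$. By (5), the original value of $b_j(t)$ is always at least $1/1000$. The equilibrium given by Lemma 3.2 would therefore choose $t$, so $Z_j$ is forbidden.
- From $\bot_i$, the play moves to $Z_j$ or to a terminal state of original reward $(\frac12,\frac12)$, each with probability $\frac12$. This state is forbidden. In the new coordinates, player $i$ always gets at least 0 from it, and gets exactly 0 if player $j$ chooses the terminal state in $Z_j$.
- From $\bot$, the play moves to $t$ with probability $\frac14$, and to a terminal state of original reward $(0,0)$ otherwise. This state is forbidden, and both players get at most 0 from it in the new coordinates.

### 5.2. Testing and multiplying a payoff

Let $I\subseteq[0,4]$ be a closed interval with rational endpoints, possibly a single point. Let $\lambda\in\{\frac18,\frac14,\frac12\}$, and let $q'$ be a state. We define a state $U=U_i(\lambda,I,q')$ and an auxiliary state $S$.

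In $S$, player $j$ chooses between two terminal states. Both give 0 to player $j$, and they give player $i$ the two endpoints of $2I$. Thus
$$E(S)=\{a: a_i\in2I,\ a_j=0\}.$$
In $U$, player $i$ has three actions, with the following transition probabilities.

| Action | to $q'$ | to $S$ | to reward $(0,0)$ | to $\bot_i$ |
|---|---|---|---|---|
| $\alpha^0$ | $\frac14$ | $\frac12-\frac\lambda8$ | $\frac14+\frac\lambda8$ | $0$ |
| $\alpha^-$ | $0$ | $\frac12$ | $0$ | $\frac12$ |
| $\alpha^+$ | $\frac12$ | $\frac12-\frac\lambda4$ | $0$ | $\frac\lambda4$ |

**Lemma 5.2.** *If $a\in E(U)$, then $a_i\in I$, and $E(q')$ contains the vector $a'$ with $a'_i=\lambda a_i$ and $a'_j=4a_j$.*

*Proof.* Apply Lemma 3.2. Since $\bot_i$ is forbidden, the one-shot equilibrium uses only $\alpha^0$. Hence $a'=c(q')$ belongs to $E(q')$, and $c(S)$ belongs to $E(S)$. Writing $\xi=c_i(S)\in 2I$, we get
$$a_j=\tfrac14a'_j,\qquad a_i=\tfrac14a_i'+\bigl(\tfrac12-\tfrac\lambda8\bigr)\xi .$$
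Since $c_i(\bot_i)\ge0$, and neither $\alpha^-$ nor $\alpha^+$ is profitable,
$$a_i\ge\tfrac12\xi,\qquad a_i\ge\tfrac12a_i'+\bigl(\tfrac12-\tfrac\lambda4\bigr)\xi .$$
The average of these two right-hand sides equals $a_i$, so both inequalities are equalities. This gives $\xi=2a_i$, hence $a_i\in I$, and $a_i'=\lambda a_i$. ∎

### 5.3. The reduction

An instruction of the machine is a tuple $(q,\tau_1,\tau_2,\delta_1,\delta_2,q')$. It applies in control state $q$ when counter $i$ is zero (if $\tau_i=0$) or positive (if $\tau_i=+$), for $i=1,2$. It adds $\delta_i\in\{-1,0,1\}$ to counter $i$, with $\delta_i\ge0$ when $\tau_i=0$, and moves to $q'$.

We may assume that the initial state $q_0$ is never re-entered and has a single instruction, with $\tau_1=\tau_2=0$. Every other non-halting state has exactly one instruction for each pair $(\tau_1,\tau_2)$.

Let $I_0=\{1\}$ and $I_+=[0,\frac12]$. Each control state becomes a state of the game, and the halting state leads to $\bot$. In any other control state $q$, each player names an instruction of $q$. If they disagree, the play moves to $\bot$. If they agree on $(q,\tau_1,\tau_2,\delta_1,\delta_2,q')$, it moves to
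$$U_1\Bigl(\tfrac14 2^{-\delta_1},\ I_{\tau_1},\ U_2\bigl(\tfrac14 2^{-\delta_2},\ 4I_{\tau_2},\ q'\bigr)\Bigr).$$

*Proof of Theorem 5.1.* Assume that $E(q_0)\neq\emptyset$. We show that the machine does not halt.

Let $a\in E(q)$ for a non-halting control state $q$. Since $\bot$ is forbidden and the players randomise independently, both name one and the same instruction with probability 1 in the equilibrium of Lemma 3.2. Two applications of Lemma 5.2 show that, for this instruction,
$$a_1\in I_{\tau_1},\qquad a_2\in I_{\tau_2},\qquad (2^{-\delta_1}a_1,\,2^{-\delta_2}a_2)\in E(q').$$

In particular $(1,1)\in E(q_0)$. For an integer $m\ge0$, we have $2^{-m}\in I_0$ exactly when $m=0$, and $2^{-m}\in I_+$ exactly when $m>0$. By induction, $(2^{-m_1},2^{-m_2})\in E(q)$ for every configuration $(q,m_1,m_2)$ of the run of the machine. The halting state is forbidden, so the run never reaches it. This proves the second item.

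Conversely, assume that the run is infinite. It determines an infinite path through control states and $U$-states, which we call the *main path*. Attach the vector $(2^{-m_1},2^{-m_2})$ to the position of this path that represents $(q,m_1,m_2)$, and to the $U_1$-state that follows it. To the next $U_2$-state, attach the image of that vector under the map $a\mapsto a'$ of Lemma 5.2.

Define a profile as follows.

- On the main path, both players name the instruction of the run, and $\alpha^0$ is played in every $U$-state.
- Suppose that $S$ is entered from a $U_i$-state with attached vector $a$. Then player $j$ randomises so that player $i$ expects $2a_i$, which lies in the interval allowed by $S$.
- In $Z_j$, player $j$ chooses the terminal state.

The profile is arbitrary elsewhere.

Evaluate each successor on the main path by its attached vector. In a $U_i$-state, all three actions give exactly $a_i$ to player $i$, and $\alpha^0$ gives $a_j$ to player $j$. In $S$, the player who chooses is indifferent. In a control state, naming another instruction gives at most 0, whereas the attached values are positive.

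Under any strategies, each $U$-state leaves the main path with probability at least $1/2$, so the play almost surely leaves it. The attached vectors are bounded. It follows that the profile pays $(1,1)$ from $q_0$, and that no unilateral deviation pays more than 1. This proves the first item.

The last assertion follows from the undecidability of the halting problem and Remark 2.2. ∎

## 6. Remembering one's own actions

A state-based strategy does not record the outcomes of its own random choices, unless the states reveal them. The following result shows that Theorem 4.1 depends on this feature.

**Proposition 6.1.** *If player 2 may base her choices on her own previous action, then $\mathcal G$ has an ε-Nash equilibrium from $s$ for every ε > 0. This holds even against deviations that remember all the deviator's past actions.*

*Proof.* We use the units of Section 4. Fix an integer $T\ge1$, and define $\theta\in(0,1)$ by
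$$508\,\theta+(1-\theta)(1+507\eta)=16 .$$
At $s$, player 1 plays $F$ with probability $2/23$ and player 2 plays $C$. During each stay in $t$, he plays $N$ for $T$ rounds and then $X$. In the first round of the stay, she plays $Y$ with probability $\theta$ and $R$ otherwise. She then repeats that action until the stay ends.

For player 2, give the value $1/8$ to both $s$ and $t$. At $s$, column $C$ is worth
$$\tfrac{21}{23}\cdot\tfrac1{16}+\tfrac2{23}\cdot\tfrac{25}{32}=\tfrac18,$$
and $R$ is worth less. At $t$, against $N$ or $X$, columns $R$ and $Y$ are worth $1/8$, and $C$ is worth at most $1/8$. Whatever she does, the play is absorbed almost surely. She therefore gets $1/8$ and cannot improve.

For player 1, give the value 508 to $s$, and the value 16 to the beginning of a stay in $t$. At $s$, both rows are worth 508 against $C$. Whatever he does, a stay in $t$ is worth at most 508 if she drew $Y$, and at most $1+507\eta$ if she drew $R$. It is thus worth at most 16. Plays that are never absorbed pay him 0, so he cannot get more than 508 from $s$.

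With his prescribed strategy, a stay is worth at least $16-508\cdot2^{-T}$. Each visit to $s$ ends in absorption with probability at least $1/2$, so the expected number of stays is at most 1. He therefore gets at least $508(1-2^{-T})$, and it suffices to take $T$ large. ∎

## 7. Conclusion

**Summary and impact of the results.** With state-based strategies, two-player concurrent games need not have approximate Nash equilibria, and one cannot decide which of them do. Reachability and safety objectives are enough for both results. The existence statement of [Cha05] is true when actions are observed [FS22], but cannot be used in the state-based model. In game-theoretic terms, Vieille's theorem does not extend to public strategies under imperfect public monitoring, even for recursive games with two non-absorbing states.

**Discussion of the hypotheses.** The number of players and the number of non-absorbing states in Theorem 4.1 are optimal. One player always has ε-optimal strategies, and two-player games with one non-absorbing state have stationary ε-Nash equilibria [FTV96]. We made no attempt to optimise the constant $10^{-19}$.

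Three other hypotheses are used, and we do not know whether they can be removed. The safety objective lets player 2 guarantee a positive payoff by waiting, so the case of two reachability objectives remains open. The arena is stochastic, so our theorems do not cover deterministic two-player arenas. Finally, Proposition 6.1 leaves open whether all two-player games have approximate equilibria when the players remember their own actions.
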